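\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pff}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\BB}{{\mathcal B}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{Rad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ani}{an}

\begin{document}

\title[Descent of similarity for subforms and systems]{Descent of similarity for subforms and for systems of forms in characteristic $2$}
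\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffmann proved that quadratic or symmetric bilinear forms in characteristic $2$ which become similar over an odd degree extension are similar. We allow the two forms to have different dimensions and determine up to which codimension the property of being similar to a subform descends. The answer is $1$ for arbitrary quadratic forms, and $2$ for nonsingular quadratic forms and for bilinear forms. In each case, descent along a cyclic cubic extension fails in the next possible codimension. The quadratic counterexamples lift to characteristic $0$. We also extend the descent of similarity and Scharlau's norm principle to arbitrary systems of quadratic, bilinear and sesquilinear forms in characteristic $2$. Finally, the field extensions along which similarity of bilinear forms descends are exactly the separable ones, algebraic or not.
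\end{abstract}

\maketitle

\section{Introduction}

By the Artin--Springer theorem \cite{sp}, a field extension $L/F$ of odd degree does not change the Witt index of a quadratic form. It follows that isometry descends from $L$ to $F$, and so does the relation ``$\psi$ is a subform of $\phi$'' between anisotropic forms. Similarity is more delicate because the scalar is taken from $L$. In characteristic not $2$ it descends by a transfer argument (see \cite[p.~378]{bqm}). Hoffmann \cite{h} proved that it also descends in characteristic $2$, for all quadratic forms including the singular ones. For symmetric bilinear forms he showed that any separable algebraic extension will do.

These two descent statements suggest a common generalization. Suppose that $\psi_L$ is \emph{similar to a subform} of $\phi_L$. Is $\psi$ then similar to a subform of $\phi$? This is the relation that occurs in the definition of Pfister neighbors. Geometrically, it says that one quadric is a linear section of another. Hoffmann's theorem is the case in which the codimension $k=\dim\phi-\dim\psi$ is $0$, and we know of no earlier treatment of $k>0$ for general forms.

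We determine the exact bound on $k$ for each class of forms considered in \cite{h}. For extensions of odd degree in characteristic $2$, Theorems \ref{main}, \ref{bilex} and \ref{quadex} give the following.
\begin{center}
\begin{tabular}{l|c|c}
forms & descent holds for & descent fails for\\ \hline
quadratic & $k\leq 1$ & $k=2$\\
nonsingular quadratic ($k$ is even) & $k\leq 2$ & $k=4$\\
symmetric bilinear & $k\leq 2$ & $k=3$\\
totally singular quadratic & all $k$ &
\end{tabular}
\end{center}
The last line is elementary and is listed for completeness. The positive results need no anisotropy assumption. The counterexamples are explicit anisotropic forms, and the extension is cyclic of degree $3$. The same construction answers the question in the negative in characteristic $0$, already for $k=2$. We have no counterexample in odd characteristic.

For $k=0$ we strengthen the results of \cite{h} in two further ways. The first concerns the extension. Similarity of $n$-dimensional bilinear forms descends along every extension, possibly transcendental or inseparable, over which anisotropic bilinear forms of dimension at most $2n$ stay anisotropic (Theorem \ref{sep}). It descends in all dimensions if and only if the extension is separable (Corollary \ref{sepcor}).

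The second concerns the forms. Let $\Phi$ and $\Psi$ be systems of quadratic, bilinear or sesquilinear forms, with no symmetry or regularity assumed, and let $\Phi_L\cong\lambda\Psi_L$ for a finite extension $L/F$. We show in Theorem \ref{sys} that $\Phi\cong N_{L/F}(\lambda)\Psi$ if $[L:F]$ is odd, and that $\Phi\cong N_{L/F}(\lambda)\Phi$ if $[L:F]$ is even. For a single form this gives back both the descent theorem and the norm principle of \cite{h}. In characteristic not $2$, descent of isometry is due to Bayer-Fluckiger and Lenstra \cite{bl} for hermitian forms and to Bayer-Fluckiger, First and Moldovan \cite{bfm} for systems of sesquilinear forms. Descent of isomorphism of involutions in that case is due to Lewis and Barquero-Salavert (see \cite{bqm}). In another direction, Gille and Neher \cite{gn} prove the norm principle for a quadratic space over a semilocal ring. The difficulty in our setting is that metabolic forms cannot be cancelled, so one has to keep track of those which the transfer of $\lambda$ produces.

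Notation and quoted results are gathered in \S~2, and \S~3 treats arbitrary extensions. In \S~4 we study Witt classes that are similar up to a form of dimension at most $2$. The descent theorem for subforms is proved in \S~5, and the counterexamples are constructed in \S~6. Systems are the subject of \S~7, which is independent of \S\S~3--6.

\section{Notation and known results}

Our general reference is \cite{ekm}. Fields have characteristic $2$ except where we say otherwise. Until \S~7, bilinear forms are symmetric and nonsingular, whereas quadratic forms may be singular. The polar form of a quadratic form $q$ is $b_q$ and its radical is $\rad(q)$. We call $q$ totally singular if $b_q=0$. We write $\HH$ for the quadratic hyperbolic plane, $\MM(a)$ for the bilinear plane with Gram matrix $\left(\begin{smallmatrix}0&1\\1&a\end{smallmatrix}\right)$, and $\MM(a_1,\ldots,a_r)$ for an orthogonal sum of such planes. Every bilinear form $\phi$ is isometric to some $\phi_{\ani}\perp\MM(a_1,\ldots,a_r)$.

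The group of similarity factors of $\phi$ is $G_F(\phi)$, and
$$G^0_F(\phi,\psi)=\{c\in F^*\mid\phi\cong c\psi\}\cup\{0\}.$$
If $\phi$ is bilinear (resp.\ totally singular), the values $\phi(x,x)$ (resp.\ $\phi(x)$) form an $F^2$-subspace $D^0(\phi)$ of $F$. A totally singular form is determined by this space and by its dimension.

We call $\psi$ a \emph{subform} of $\phi$, and write $\psi\prec\phi$, if $\psi$ is isometric to the restriction of $\phi$ to a subspace. (For singular forms this is often called domination.) If $\psi$ is nonsingular, it means that $\psi$ is an orthogonal summand of $\phi$.

A quadratic form has a Witt decomposition $q\cong q_{\ani}\perp i\times\HH\perp j\times\qf{0}$ with uniquely determined terms, and all its maximal totally isotropic subspaces have dimension $i_t(q)=i+j$. By the Artin--Springer theorem, the decomposition is compatible with extensions of odd degree. For anisotropic quadratic forms,
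\begin{equation}\label{graph}
\psi\prec\phi\quad\Longleftrightarrow\quad i_t(\psi\perp\phi)\geq\dim\psi .
\end{equation}
Indeed, a totally isotropic subspace of $\psi\perp\phi$ meets neither summand, so it is the graph of an isometry between subspaces.

\begin{prop}[Milnor \cite{m}, see {\cite[Prop.~2.2]{h}}]\label{milnor}
Two bilinear forms of equal dimension are isometric if and only if they are Witt equivalent and have the same space $D^0$.
\end{prop}

\begin{theorem}[{\cite[Cor.~4.2, Th.~6.5, Th.~7.3]{h}}]\label{hof}
Let $L/F$ be a finite extension.
\begin{enumerate}
\item[(i)] If $L/F$ is separable, then anisotropic bilinear or totally singular forms over $F$ stay anisotropic over $L$.
\item[(ii)] If $[L:F]$ is odd and $\phi,\psi$ are quadratic forms over $F$ with $\phi_L\cong\lambda\psi_L$, then $\phi\cong N_{L/F}(\lambda)\psi$.
\item[(iii)] $N_{L/F}(G_L(\phi_L))\subseteq G_F(\phi)$ for every quadratic or bilinear form $\phi$ over $F$.
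\end{enumerate}
\end{theorem}

We denote by $I^n$ the usual filtration of the Witt ring $WF$ and also that of the quadratic Witt group $W_qF$. In both cases $I^n$ is generated by the scalar multiples of $n$-fold Pfister forms. We put $\pff{a}=\qf{1,-a}_b$, keeping the sign for the sake of Remark \ref{zero}. An even-dimensional Witt class is congruent modulo $I^2$ to the class of a $1$-fold Pfister form $\pff{d}$ resp.\ $[1,d]$. This class is unique and is given by the discriminant resp.\ the Arf invariant.

\begin{lem}\label{pfister}
{\rm (i)} Two $2$-fold Pfister forms that are congruent modulo $I^3$ are Witt equivalent.

{\rm (ii)} Let $M/L$ be finite and separable, let $l,m\in M^*$, and let $\alpha,\delta$ be $1$-fold Pfister forms over $L$, both bilinear or both quadratic. If $\pff{l}\alpha=\pff{m}\delta$ as Witt classes over $M$, then $\pff{N_{M/L}(l)}\alpha=\pff{N_{M/L}(m)}\delta$ over $L$.
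\end{lem}

\begin{proof}
In (i) the difference has anisotropic dimension less than $8$, so it vanishes by the Arason--Pfister Hauptsatz. Hence the Witt class of a bilinear $2$-fold Pfister form determines, and is determined by, its symbol in $K_2/2\cong I^2/I^3$ (see \cite{k}). In the quadratic case the Brauer class of the associated quaternion algebra plays the same role. Now (ii) is the projection formula for the norm on $K_2/2$, resp.\ for the corestriction of Brauer groups.
\end{proof}

As in Rost's work on the descent of Pfister forms \cite{r}, we shall compare the two images of an element of $L$ in $L\otimes_FL$.

\begin{notation}\label{tensor}
Let $L/F$ have odd degree $n$. Then $L/F$ is separable, so $L\otimes_FL$ is a product of fields $M$. We regard each $M$ as a separable extension of $L$ through the first tensor factor, and for $\lambda\in L^*$ we let $\lambda'\in M$ be the image of $1\otimes\lambda$. Then
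\begin{equation}\label{norms}
\prod_MN_{M/L}(\lambda\lambda')=\lambda^nN_{L/F}(\lambda)\equiv\lambda N_{L/F}(\lambda)\bmod L^{*2}.
\end{equation}
\end{notation}

\section{Similarity of bilinear forms over arbitrary extensions}

Let $L/F$ be any field extension. For an $F^2$-subspace $S$ of $F$, let $S_L$ be its $L^2$-span in $L$. Thus $D^0(\phi_L)=D^0(\phi)_L$. We call $L/F$ \emph{$d$-separable} if every family of at most $d$ elements of $F$ that is linearly independent over $F^2$ is linearly independent over $L^2$. Equivalently, anisotropic bilinear forms of dimension at most $d$ stay anisotropic. By Mac Lane's criterion, $L/F$ is separable if and only if it is $d$-separable for all $d$. Put $(T:S)=\{c\in F\mid cS\subseteq T\}$.

\begin{lem}\label{transp}
Let $L/F$ be $2n$-separable, and let $S,T$ be $F^2$-subspaces of $F$ of dimension at most $n$. Then $(S\cap T)_L=S_L\cap T_L$. If $S\neq0$, then $\dim(T:S)\leq n$ and $(T_L:S_L)=(T:S)_L$.
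\end{lem}

\begin{proof}
The first assertion holds because $(S+T)\otimes_{F^2}L^2\to L$ is injective. For the second, apply the first repeatedly to $(T:S)=\bigcap_is_i^{-1}T$, where $(s_i)$ is a basis of $S$.
\end{proof}

The additive closedness of $G^0_F(\phi,\psi)$ was discovered in \cite[Th.~3.2]{h}. The next proof exhibits linear equations for this set.

\begin{theorem}\label{sep}
Let $\phi,\psi$ be $n$-dimensional forms over $F$, both bilinear or both totally singular, and let $L/F$ be $2n$-separable. Then $G^0_F(\phi,\psi)$ is an $F^2$-subspace of $F$, and if $D^0(\psi)\neq0$, then
$$G^0_L(\phi_L,\psi_L)=G^0_F(\phi,\psi)_L.$$
In all cases, if $\phi$ and $\psi$ are similar (resp.\ isometric) over $L$, then they are so over $F$.
\end{theorem}

\begin{proof}
If $D^0(\psi)=0$, then similarity and isometry, over $F$ or over $L$, all amount to $D^0(\phi)=0$. So let $D^0(\psi)\neq0$. Put $A=D^0(\phi_{\ani})$ and $B=D^0(\psi_{\ani})$. The anisotropic parts stay anisotropic over $L$, and the dimensions of $A$, $B$, $D^0(\phi)$, $D^0(\psi)$ do not change. We may assume $\dim A=\dim B$ and $\dim D^0(\phi)=\dim D^0(\psi)$, since otherwise both sides of the formula are zero. Let
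$$S=(D^0(\phi):D^0(\psi))\cap(A:B),$$
where the second term is omitted if $B=0$. By Lemma \ref{transp}, $\dim S\leq n$ and the corresponding space over $L$ is $S_L$. For totally singular forms $G^0_F(\phi,\psi)=S$, which proves the formula.

Let the forms be bilinear. The map $x\mapsto\phi(x,x)$ is a bijection from the space of $\phi_{\ani}$ onto $A$. So there is an $F^2$-bilinear form $\phi^\sharp:A\times A\to F^2$ with
$$\phi^\sharp\bigl(\phi(x,x),\phi(y,y)\bigr)=\phi(x,y)^2 .$$
Define $\psi^\sharp$ on $B$ in the same way. By Proposition \ref{milnor}, $\phi\cong c\psi$ if and only if $0\neq c\in S$ and $\phi_{\ani}\cong c\psi_{\ani}$. For $0\neq c\in S$ we have $cB=A$ and $cA=B$, and the only candidate for an isometry $c\psi_{\ani}\to\phi_{\ani}$ is the linear map corresponding to $B\to A$, $u\mapsto cu$. It is an isometry if and only if $\phi^\sharp(cu,cu')=c^2\psi^\sharp(u,u')$ for all $u,u'\in B$. With $w=cu'$ this reads
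$$\phi^\sharp(cu,w)=\psi^\sharp(u,cw)\qquad(u\in B,\ w\in A).$$
These equations are $F^2$-linear in $c\in S$, and it suffices to let $u,w$ run through bases. The same equations therefore define $G^0_L(\phi_L,\psi_L)$ inside $S_L\cong S\otimes_{F^2}L^2$, and the formula follows.

The formula gives the descent of similarity. Since $n+1\leq 2n$, it also shows that $1\in G^0_L(\phi_L,\psi_L)$ implies $1\in G^0_F(\phi,\psi)$.
\end{proof}

\begin{cor}\label{sepcor}
Similarity of bilinear forms descends along a field extension $L/F$ if and only if $L/F$ is separable. The same holds for isometry, and for totally singular quadratic forms.
\end{cor}

\begin{proof}
If $L/F$ is not separable, choose $a_1,\ldots,a_r\in F$ linearly independent over $F^2$ with $a_r\in\sum_{i<r}L^2a_i$. The forms $\MM(a_1,\ldots,a_r)$ and $\MM(a_1,\ldots,a_{r-1},0)$ are isometric over $L$ by Proposition \ref{milnor}. They are not similar over $F$, as their spaces $D^0$ have different dimensions. The same applies to $\qf{a_1,\ldots,a_r}$ and $\qf{a_1,\ldots,a_{r-1},0}$.
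\end{proof}

\section{Witt classes that are similar up to a binary form}

In the next two statements, $x$ and $y$ are even-dimensional Witt classes, both in $WF$ or both in $W_qF$. We let $\alpha$ and $\delta$ be $1$-fold Pfister forms with $\alpha\equiv y$ and $\delta\equiv x-y$ modulo $I^2$. Over any extension of $F$, the class $x-\lambda y$ has anisotropic dimension at most $2$ if and only if it equals $\mu\delta$ for some nonzero scalar $\mu$.

\begin{lem}\label{two}
Let $M/F$ be a field extension and let $\lambda,\mu\in M^*$ satisfy $x-\lambda y=\mu\delta$. Put $z=\lambda y+\mu\alpha$. For $l,m\in M^*$ we have
$$x-l\lambda y=m\mu\delta\quad\Longleftrightarrow\quad\pff{l}z=0\ \text{ and }\ \pff{l}\alpha=\pff{m}\delta .$$
\end{lem}

\begin{proof}
The left-hand equation is equivalent to $\lambda\pff{l}y+\mu\pff{m}\delta=0$. This implies $\pff{l}\alpha\equiv\pff{m}\delta\bmod I^3$, hence $\pff{l}\alpha=\pff{m}\delta$ by Lemma \ref{pfister}(i). When the latter equality holds, $\lambda\pff{l}y+\mu\pff{m}\delta=\pff{l}z$.
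\end{proof}

Both conditions on the right are compatible with norms. This is the point of the next proof.

\begin{prop}\label{even}
Let $L/F$ have odd degree and let $\lambda,\mu\in L^*$. If $x-\lambda y=\mu\delta$ over $L$, then $x-N_{L/F}(\lambda)y=N_{L/F}(\mu)\delta$ over $F$.
\end{prop}

\begin{proof}
The class $z=\lambda y+\mu\alpha$ is defined over $L$. Over each field $M$ of Notation \ref{tensor} we have $x-\lambda'y=\mu'\delta$, so Lemma \ref{two} gives
$$\pff{\lambda\lambda'}z=0,\qquad\pff{\lambda\lambda'}\alpha=\pff{\mu\mu'}\delta .$$
Let $\zeta$ be the anisotropic form over $L$ in the class $z$. The first equation says that $\lambda\lambda'\in G_M(\zeta_M)$; in the bilinear case this uses that $\zeta_M$ is anisotropic. By Theorem \ref{hof}(iii) and Lemma \ref{pfister}(ii), the pair $(N_{M/L}(\lambda\lambda'),N_{M/L}(\mu\mu'))$ lies in
$$\{(l,m)\in L^*\times L^*\mid\pff{l}z=0,\ \pff{l}\alpha=\pff{m}\delta\}.$$
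This set is a group by Lemma \ref{pfister}(i), and it contains all pairs of squares. By \eqref{norms} it contains $(\lambda N_{L/F}(\lambda),\mu N_{L/F}(\mu))$. Lemma \ref{two} now gives the asserted equation over $L$, and it descends by the Artin--Springer theorem.
\end{proof}

An isotropic bilinear form is not determined by its dimension and Witt class, so one good scalar will not be enough. We need to know all of them. Let now $x,y\in WF$ be arbitrary, and let $j\in\{0,1,2\}$ have the parity of $\dim(x-y)$. For a finite separable extension $L/F$ put
$$Y_j(L)=\{\lambda\in L^*\mid\dim(x_L-\lambda y_L)_{\ani}\leq j\}\cup\{0\}.$$
We shall use that an anisotropic bilinear $2$-fold Pfister form $\pi=\qf{1}_b\perp\pi'$ determines $\pi'$, and that $\pi\cong\pff{c,c'}$ for some $c'$ if and only if $0\neq c\in D^0(\pi')$.

\begin{prop}\label{shape}
{\rm (i)} If $j\leq1$ or if $\dim x$ is odd, then $Y_j(F)$ is an $F^2$-subspace of $F$ and $Y_j(L)=Y_j(F)_L$.

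{\rm (ii)} Let $j=2$, let $\dim x$ be even, and assume $1\in Y_2(F)$. For every finite-dimensional $F^2$-subspace $T$ of $F$ there are $F^2$-linearly independent $s_1,\ldots,s_r\in T$ and a quadratic form $Q$ on $F^r$ such that, for all finite separable $L/F$,
$$Y_2(L)\cap T_L=\Bigl\{\sum\xi_i^2s_i\Bigm|\xi\in L^r,\ Q(\xi)=0\Bigr\}.$$
\end{prop}

\begin{proof}
(i) Let $j=0$. If $x_{\ani}$ and $y_{\ani}$ have different dimensions, then $Y_0(L)=0$. If $x=y=0$, then $Y_0(L)=L=F_L$. Otherwise apply Theorem \ref{sep}.

Let $j=1$ and $d=\det(x)\det(y)$. Comparing determinants, we see that $\lambda\in L^*$ lies in $Y_1(L)$ if and only if $x-\qf{d}_b=\lambda y$ (for $\dim y$ even), resp.\ $x=\lambda(y+\qf{d}_b)$ (for $\dim y$ odd). This is the case $j=0$ for other classes.

Let $j=2$, with $x$ and $y$ of odd dimension. After scaling by elements of $F^*$, both have determinant $1$, so that $x'=x+\qf{1}_b$ and $y'=y+\qf{1}_b$ lie in $I^2$. Let $M$ be the Galois closure of $L/F$. An element $\lambda\in M^*$ lies in $Y_2(M)$ if and only if $x+\lambda y=\mu\pff{\lambda}$ for some $\mu\in M^*$, that is,
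$$x'+\lambda y'=\pff{\lambda,\mu}.$$
Suppose there is such a $\lambda$. The Witt class $\pi=\pff{\lambda,\mu}$ is congruent to $x'+y'$ modulo $I^3$, so it does not depend on $\lambda$. Thus $Y_2(M)$ consists of $0$ and of those $\lambda$ for which $x'+\pi=\lambda y'$ and, in case $\pi\neq0$, also $\lambda\in D^0(\pi')$. By the case $j=0$, it is an $M^2$-subspace of $M$. It is stable under $\Gal(M/F)\cong\Gal(M^2/F^2)$, and $Y_2(M)\cap L'=Y_2(L')$ for each intermediate field $L'$ by Theorem \ref{hof}(i). The assertion follows by Galois descent for vector spaces.

(ii) Write $\alpha=\pff{a}$, $\delta=\pff{d}$ and $x-y=\mu\delta$ with $a,d,\mu\in F^*$, and put $z=y+\mu\alpha\in WF$. If $d\in F^2$, then $Y_2=Y_0$ and we take $Q=0$. Assume $d\notin F^2$. By Lemma \ref{two},
$$Y_2(L)=S_L\cap C(L).$$
Here $S$ is the space $Y_0(F)$ for the pair $(z,z)$, and $C(L)$ consists of $0$ and all $l\in L^*$ with $\pff{l,a}=\pff{m,d}$ for some $m\in L^*$.

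If $a\in F^2$ or $ad\in F^2$, then $C(L)=L$. Otherwise $l\in C(L)$ if and only if either $l\in L^2(a)$, or $\pff{l,a}$ is anisotropic and $d\in aL^2+lL^2(a)$. Solving for $l$ gives
$$C(L)=\{(u_0^2+u_1^2a)(w_0^2a+w_1^2d)\mid u_0,u_1,w_0,w_1\in L\}.$$
If $d\in F^2(a)$, this is $F^2(a)_L$. If not, then $a,a^2,d,ad$ are linearly independent over $F^2$ and
$$C(L)=\{\xi_1^2a+\xi_2^2a^2+\xi_3^2d+\xi_4^2ad\mid\xi\in L^4,\ \xi_1\xi_4=\xi_2\xi_3\}.$$
In each case $C(L)$ is a subspace defined over $F$, or is cut out in one by a single quadratic equation over $F$. It remains to intersect with $(S\cap T)_L$.
\end{proof}

\section{Similarity to a subform over odd degree extensions}

We need three more lemmas. The first rests on the evenness of the isotropy index of a multiple of a binary form, a known phenomenon (see \cite{lz}) for which we include the short argument.

\begin{lem}\label{parity}
Let $\rho$ be a quadratic form of even dimension over $F$ whose restriction to $\rad(\rho)$ is anisotropic, and let $l\in F^*$. If $i_t(\rho\perp l\rho)\geq\dim\rho-1$, then $l\in G_F(\rho)$.
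\end{lem}

\begin{proof}
After splitting off hyperbolic planes we may assume that $\rho$ is anisotropic. We may also assume $l\notin F^2$. On the space of $q=\rho\perp l\rho$, the operator $J(u,w)=(lw,u)$ satisfies $J^2=l$, $q(Jv)=lq(v)$ and $b_q(v,Jv)=0$. In particular $J$ is self-adjoint for $b_q$. Let $Z$ be maximal among the $J$-stable totally isotropic subspaces. If $v\in Z^\perp$ and $q(v)=0$, then $Z+Fv+FJv$ is again such a subspace, so $v\in Z$. Hence $\dim Z=i_t(q)$. This number is even, because $Z$ is a vector space over $F[J]\cong F(\sqrt l)$. So $i_t(q)\geq\dim\rho$, and \eqref{graph} applies.
\end{proof}

\begin{lem}\label{bilsub}
Let $\phi,\psi$ be bilinear forms, $k=\dim\phi-\dim\psi$ and $j=\dim(\phi\perp\psi)_{\ani}$. Then $\psi\prec\phi$ if and only if $D^0(\psi)\subseteq D^0(\phi)$ and
$$2\dim_{F^2}\frac{D^0(\phi)}{D^0(\psi)+D^0(\phi_{\ani})}\leq k-j.$$
\end{lem}

\begin{proof}
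Put $\chi=(\phi\perp\psi)_{\ani}$, and note that $k\equiv j\bmod2$. A complement of $\psi$ in $\phi$ must have the shape $\chi\perp\MM(a_1,\ldots,a_r)$ with $2r=k-j$. By Proposition \ref{milnor}, such a form is a complement if and only if
$$D^0(\phi)=D^0(\psi)+D^0(\chi)+\textstyle\sum_iF^2a_i .$$
Finally, $D^0(\psi)+D^0(\chi)=D^0(\psi)+D^0(\phi_{\ani})$, since $\chi\prec\phi_{\ani}\perp\psi$ and $\phi_{\ani}\prec\chi\perp\psi$.
\end{proof}

\begin{lem}\label{dense}
Let $F$ be infinite, $Q$ a quadratic form on $F^r$, and $O$ an open subscheme of ${\mathbb A}^r_F$. If $Q$ has a zero in $O(L)$ for an extension $L/F$ of odd degree, then it has a zero in $O(F)$.
\end{lem}

\begin{proof}
The zeros of $Q$ in $\rad(Q)$ form a subspace $Z$, and by Theorem \ref{hof}(i) those of $Q_L$ in $\rad(Q_L)$ form $Z\otimes L$. If the given zero lies there, we use that rational points are dense in an affine space. Otherwise $Q_L$, hence $Q$, contains a hyperbolic plane, say $Q=X_1X_2+Q'(X_3,\ldots,X_r)$. If $Q'=0$, the zero set is a union of two hyperplanes. If $Q'\neq0$, it is irreducible, and its open part $X_2\neq0$ is isomorphic to an open part of ${\mathbb A}^{r-1}_F$. In both cases its rational points are dense.
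\end{proof}

\begin{theorem}\label{main}
Let $L/F$ be an extension of odd degree, let $\phi,\psi$ be forms over $F$, and put $k=\dim\phi-\dim\psi$. Suppose that $\lambda\psi_L\prec\phi_L$ for some $\lambda\in L^*$. Then $c\psi\prec\phi$ for some $c\in F^*$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\phi,\psi$ are quadratic forms and $k\leq1$;
\item[(ii)] $\phi,\psi$ are nonsingular quadratic forms and $k\leq2$;
\item[(iii)] $\phi,\psi$ are bilinear forms and $k\leq2$;
\item[(iv)] $\phi,\psi$ are totally singular quadratic forms.
\end{enumerate}
In {\rm (ii)} one can take $c=N_{L/F}(\lambda)$. In {\rm (iv)}, and in {\rm (iii)} if $k\leq1$ or $\dim\phi$ is odd, $L/F$ may be any separable algebraic extension.
\end{theorem}

\begin{proof}
We may assume throughout that $L/F$ is finite. For $k=0$, parts (i) and (ii) are Theorem \ref{hof}(ii).

(i) Let $k=1$, and suppose first that $\phi$, and hence $\psi$, is anisotropic. Over each field $M$ of Notation \ref{tensor}, both forms have anisotropic radical, and $\lambda\psi_M$ and $\lambda'\psi_M$ are restrictions of $\phi_M$ to hyperplanes. The intersection of these hyperplanes, embedded diagonally, shows that
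$$i_t(\lambda\psi_M\perp\lambda'\psi_M)\geq\dim\psi-1.$$
Likewise $\psi_M$ is a subform of both $\lambda\phi_M$ and $\lambda'\phi_M$, so
$$i_t(\lambda\phi_M\perp\lambda'\phi_M)\geq\dim\phi-1.$$
Let $\rho$ be the one of $\phi,\psi$ that has even dimension. By Lemma \ref{parity}, $\lambda\lambda'\in G_M(\rho_M)$ for all $M$. By Theorem \ref{hof}(iii) and \eqref{norms}, $\lambda N_{L/F}(\lambda)\in G_L(\rho_L)$. For either choice of $\rho$ this gives $N_{L/F}(\lambda)\psi_L\prec\phi_L$, which descends to $F$ by \eqref{graph}.

For isotropic $\phi$ we use induction on $\dim\phi$, together with the uniqueness of Witt decompositions and their compatibility with $L/F$. Let $\lambda\psi_L$ be the restriction of $\phi_L$ to the hyperplane $H$.

If $\psi=\HH\perp\psi'$, then $\phi=\HH\perp\phi'$ and $\lambda\psi'_L\prec\phi'_L$, so induction applies.

Let $\psi=\qf{0}\perp\psi'$, and let $v\in H$ span the first summand. If $v\in\rad(\phi_L)$, then $\phi=\qf{0}\perp\phi'$. Factoring out $v$ gives $\lambda\psi'_L\prec\phi'_L$, and induction applies. Otherwise $H=v^\perp$ and $\phi_L\cong\lambda(\HH\perp\psi')_L$. Then $\phi$ is similar to $\HH\perp\psi'$, which has $\psi$ as a subform.

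Finally let $\psi$ be anisotropic, and let $v$ be an isotropic vector of $\phi$, so that $v\notin H$. If $v\in\rad(\phi)$, then $\phi_L\cong\lambda(\qf{0}\perp\psi)_L$ and Theorem \ref{hof}(ii) applies. Otherwise $\phi=\HH\perp\phi'$, where $\phi'_L$ is the form on $v^\perp/Lv\cong v^\perp\cap H$. Thus $\phi'_L\prec\lambda\psi_L$. By induction, some $c\phi'$ is the restriction of $\psi$ to a hyperplane $H'$. Choose $w\notin H'$ and a hyperbolic basis $e,f$ of $\HH$. Then $u\mapsto u+b_\psi(u,w)e$ for $u\in H'$, together with $w\mapsto f+\psi(w)e$, embeds $\psi$ in $\HH\perp c\phi'\cong c\phi$. Hence $c\psi\prec\phi$.

(ii) Let $k=2$. Proposition \ref{even} shows that $\phi$ is Witt equivalent to $N_{L/F}(\lambda)\psi\perp\chi$ for a nonsingular binary form $\chi$. The dimensions agree, so the forms are isometric.

(iii) The conditions of Lemma \ref{bilsub} are insensitive to separable extensions. We are therefore done if $\lambda$ can be chosen in $F$. This is so if $F$ is finite, since then $\lambda$ is a square, and if $D^0(\psi)=0$, since then $\lambda\psi_L\cong\psi_L$. Exclude these cases. Let $x,y$ be the Witt classes of $\phi,\psi$, and put
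$$T=(D^0(\phi):D^0(\psi)),\qquad j=\dim(\phi_L\perp\lambda\psi_L)_{\ani}\leq k.$$
Then $\lambda\in Y_j(L)\cap T_L$ by Lemma \ref{transp}. If $j=2$ and $\dim\phi$ is even, Proposition \ref{even} allows us to rescale $\psi$ so that $1\in Y_2(F)$. By Proposition \ref{shape}, the set $Y_j\cap T$ consists, over $F$ and over $L$, of the elements $c(\xi)=\sum\xi_i^2s_i$ with $Q(\xi)=0$. Here $s_1,\ldots,s_r\in T$ are linearly independent, and $Q=0$ unless $j=2$ and $\dim\phi$ is even.

Require that $\xi\neq0$ and that $c(\xi)D^0(\psi)+D^0(\phi_{\ani})$ have codimension at most $(k-j)/2$ in $D^0(\phi)$. The second requirement is a lower bound for the rank of a matrix with entries in $F[\xi]$. So we obtain an open subscheme $O$ of ${\mathbb A}^r_F$. By Lemma \ref{bilsub}, $\lambda$ comes from a zero of $Q$ in $O(L)$. Hence $Q$ has a zero $\xi\in O(F)$. This is clear if $Q=0$, and otherwise follows from Lemma \ref{dense}. Since $\dim(\phi\perp c(\xi)\psi)_{\ani}\leq j$, Lemma \ref{bilsub} gives $c(\xi)\psi\prec\phi$.

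(iv) Here $c\psi\prec\phi$ if and only if $cD^0(\psi)\subseteq D^0(\phi)$ and $i_t(\psi)\leq i_t(\phi)$. The indices do not change over $L$. If $D^0(\psi)=0$ take $c=1$, and otherwise apply Lemma \ref{transp}.
\end{proof}

\section{Counterexamples over cyclic cubic extensions}

In each example we construct forms over $L$ for which the admissible scalars fall into three classes that are permuted cyclically by $\Gal(L/F)$.

\begin{notation}\label{setup}
Let $K$ be a field of any characteristic, and let
$$\Omega=K(e_1,e_2,p_1,p_2,p_3,r_1,r_2)$$
be a rational function field. Let $L$ be the subfield generated over $K$ by the squares of the seven variables. Put $e_0=1$, $e_3=(e_1e_2)^{-1}$ and $\lambda_h=e_h^2\in L$. Let $\sigma$ be the $K$-automorphism of $\Omega$ that permutes $e_1,e_2,e_3$ and $p_1,p_2,p_3$ cyclically and fixes $r_1,r_2$. Put $F=L^\sigma$, so that $L/F$ is cyclic of degree $3$. Let
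$$E=L(e_1,e_2)=\textstyle\bigoplus_{h=0}^3Le_h,\qquad P=Lp_1+Lp_2+Lp_3 .$$
The products $e_hm$, with $m$ a squarefree monomial in $p_1,p_2,p_3,r_1,r_2$, form an $L$-basis $\BB$ of $\Omega$ that is permuted by $\sigma$. By Galois descent, a $\sigma$-equivariant form on a $\sigma$-stable $L$-subspace of $\Omega$ is extended from a form over $F$.
\end{notation}

\begin{lem}\label{mult}
{\rm (i)} If $e\in\Omega$ and $eP\subseteq EP+Er_1+Er_2$, then $e\in E$.

{\rm (ii)} For $i=1,2,3$, no element of $\lambda_iL^{*2}$ is fixed by $\sigma$.
\end{lem}

\begin{proof}
(i) Write $e$ as an $E$-linear combination of squarefree monomials $m$. If $m$ occurs, then each $mp_i$ is a single variable up to a square. For $m\neq1$ this would mean that $m$ has degree $2$ and is divisible by $p_1$, $p_2$ and $p_3$.

(ii) Otherwise $\lambda_i\sigma(\lambda_i)$ would be a square in $L$, whereas $e_i\sigma(e_i)\notin L$.
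\end{proof}

\begin{theorem}\label{bilex}
Let $K=\FF_2$. There are anisotropic bilinear forms $\psi$ and $\phi$ over $F$, of dimensions $9$ and $12$, such that $\psi$ is similar to a subform of $\phi$ over $L$ but not over $F$.
\end{theorem}

\begin{proof}
We have $\Omega^2=L$. For $x,y\in\Omega$ let $b(x,y)$ be the coefficient of $1$ in $xy$ with respect to $\BB$. Then $b(x,x)=x^2$ and $b(ex,ey)=e^2b(x,y)$ for all $e\in\Omega$.

Let $\omega$ be the alternating form on $P$ with $\omega(p_i,p_j)=1$ for $i\neq j$. It vanishes on each of the planes $P_i=Lp_i+L(p_1+p_2+p_3)$, and any two of these planes span $P$. Put
$$V=EP=\textstyle\bigoplus_{h=0}^3e_hP,\qquad U=P\oplus e_1P_1\oplus e_2P_2\oplus e_3P_3,$$
and let $\mathrm{pr}:V\to P$ be the projection onto the summand with $h=0$. Define
$$\phi_L(x,y)=b(x,y)+\omega(\mathrm{pr}\,x,\mathrm{pr}\,y)\ \text{ on }V,\qquad\psi_L=b|_U .$$
Both forms take the value $x^2$ at $(x,x)$, so they are anisotropic. They are $\sigma$-equivariant, so they come from forms $\phi,\psi$ over $F$.

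Let $f:U\to V$ be an embedding of $c\psi_L$ in $\phi_L$, where $c\in L^*$. Then $f(x)^2=cx^2$, so $f$ is multiplication by the element $e\in\Omega$ with $e^2=c$. By Lemma \ref{mult}(i), $e=\sum_{h=0}^3a_he_h$ with $a_h\in L$. Conversely, multiplication by such an $e\neq0$ embeds $e^2\psi_L$ in $\phi_L$ if and only if $\omega$ vanishes on
$$\mathrm{pr}(eU)=a_0P+a_1P_1+a_2P_2+a_3P_3 .$$
This happens if and only if $a_0=0$ and exactly one of $a_1,a_2,a_3$ is nonzero. Therefore
$$\{c\in L^*\mid c\psi_L\prec\phi_L\}=\lambda_1L^{*2}\cup\lambda_2L^{*2}\cup\lambda_3L^{*2}.$$
This set does not meet $F$, by Lemma \ref{mult}(ii).
\end{proof}

For quadratic forms we perturb the form $x\mapsto x^2$ to first order with respect to a valuation.

\begin{theorem}\label{quadex}
Let $K=\FF_2(t)$ or $K={\mathbb Q}$. There are anisotropic quadratic forms $\psi$ and $\phi$ over $F$, of dimensions $13$ and $15$, such that $\psi$ is similar to a subform of $\phi$ over $L$ but not over $F$. There are also nonsingular such forms of dimensions $14$ and $18$.
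\end{theorem}

\begin{proof}
If $K={\mathbb Q}$, put $t=2$. Let $R=Lr_1$ for the first pair of forms, and $R=Lr_1+Lr_2$ for the second. On $W=EP\oplus ER$ let $q_0$ be the diagonal form
$$q_0\Bigl(\sum_{w\in\BB\cap W}a_ww\Bigr)=\sum a_w^2w^2 .$$
Let $q_1$ be the orthogonal sum of the following forms on the spaces $Ep_i$ and $e_hR$, where $\{i,j,k\}=\{1,2,3\}$ and where $a'=0$ if $R=Lr_1$:
$$q_1\Bigl(\sum_{h=0}^3a_he_hp_i\Bigr)=\lambda_ia_0a_i+a_ja_k,\qquad q_1\bigl(e_h(ar_1+a'r_2)\bigr)=\lambda_haa' .$$
The form $q=q_0+tq_1$ is $\sigma$-equivariant. We define $\psi$ and $\phi$ by descending its restrictions to
$$U=EP\oplus R\qquad\text{and}\qquad V=EP\oplus e_1R\oplus e_2R\oplus e_3R .$$
These have the stated dimensions. In characteristic $2$ we have $b_q=tb_{q_1}$, so the forms of the second pair are nonsingular. In characteristic $0$, nonsingularity will follow from anisotropy.

We claim that $q(e_hx)=\lambda_hq(x)$ for all $x\in W$. For $q_0$, and for $q_1$ on $ER$, this holds because $e_h$ permutes the lines spanned by the elements of $\BB$. On $Ep_1$, multiplication by $e_1$ and by $e_2$ sends $(a_0,a_1,a_2,a_3)$ to
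$$(\lambda_1a_1,\ a_0,\ a_3/\lambda_2,\ a_2/\lambda_3)\quad\text{and}\quad(\lambda_2a_2,\ a_3/\lambda_1,\ a_0,\ a_1/\lambda_3).$$
Since $\lambda_1\lambda_2\lambda_3=1$, these substitutions multiply $\lambda_1a_0a_1+a_2a_3$ by $\lambda_1$ and by $\lambda_2$. The remaining cases follow from $e_3=(e_1e_2)^{-1}$ and by applying $\sigma$. As $e_1U\subseteq V$, we get $\lambda_1\psi_L\prec\phi_L$.

Let $v$ be the Gauss extension to $\Omega$ of the $t$-adic valuation of $K$. It is $\sigma$-invariant, and the residue fields $\overline\Omega\supset\overline L$ are those of Notation \ref{setup} for the ground field $\FF_2$. Since $\BB$ reduces to a basis, $v(x)$ is the least valuation of a coordinate of $x$. For integral $x,u\in W$ we have
\begin{equation}\label{cong}
q(x)\equiv x^2\bmod t,\qquad q(x+tu)\equiv q(x)\bmod t^2,
\end{equation}
because $t$ divides $2$ and $b_q(x,u)$. The first congruence shows that $v(q(x))=2v(x)$ for all $x\in W$. In particular $q$ is anisotropic.

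Suppose that $c\in F^*$ and that $f:U\to V$ is linear with $q(f(x))=cq(x)$. Then $v(c)$ is even, and after scaling $f$ by a power of $t$ we may assume $v(c)=0$. Now $f$ preserves $v$, and its reduction is multiplication by the square root $\bar e\in\overline\Omega$ of $\bar c$. By Lemma \ref{mult}(i), $\bar e\in\overline E$. Since $\bar er_1\in\overline V$, the coefficient of $e_0$ in $\bar e$ vanishes. Lift $\bar e$ to $e=a_1e_1+a_2e_2+a_3e_3$ with integral $a_i\in L$, and put $\nu=\sum_i\lambda_ia_i^2$. For $w\in\{r_1,p_1,p_2,p_3\}$ we have $q(w)=w^2$ and $f(w)\equiv ew\bmod t$. Hence \eqref{cong} gives, modulo $t^2$,
$$cr_1^2\equiv q(er_1)=\nu r_1^2,\qquad cp_i^2\equiv q(ep_i)=\nu p_i^2+ta_ja_k .$$
Thus $\bar a_j\bar a_k=0$ whenever $j\neq k$. So exactly one $\bar a_i$ is nonzero, and $\bar c\in\lambda_i\overline L^{*2}$. As $\bar c$ is fixed by $\sigma$, this contradicts Lemma \ref{mult}(ii).
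\end{proof}

\begin{remark}\label{zero}
In characteristic $0$, the determinant argument in Proposition \ref{shape}(i) reduces codimension $1$ to the classical case of codimension $0$. The proof of Proposition \ref{even} is valid as written, with the classical norm principle. So descent holds for $k\leq1$, and for $k=2$ if the dimensions are even. By Theorem \ref{quadex} it can fail for $k=2$ if they are odd. The construction needs a valuation of residue characteristic $2$, and therefore says nothing about fields of odd characteristic.
\end{remark}

\section{Similarity and the norm principle for systems of forms}

Fix an associative unital $F$-algebra $\Lambda$ and an $F$-vector space $X$. A \emph{system} $\Phi=(V,b,q)$ consists of a $\Lambda$-module $V$ of finite dimension over $F$, an arbitrary $F$-bilinear map $b:V\times V\to X$, and an arbitrary quadratic map $q:V\to X$. An isometry is a $\Lambda$-linear bijection that preserves $b$ and $q$, and $c\Phi=(V,cb,cq)$. With $\Lambda=F$ and $X=F^r$ we get tuples of bilinear and quadratic forms. With $X=\Lambda^r$ we get, in particular, tuples of sesquilinear forms over an algebra with $F$-linear involution.

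Orthogonal sums and scalar extension are defined in the evident way. For a nonsingular symmetric bilinear form $\beta$, the system $\beta\otimes\Phi$ has bilinear map $\beta\otimes b$. Its quadratic map sends $p\otimes x$ to $\beta(p,p)q(x)$ and has polar map $\beta\otimes b_q$.

We first pass to modules over an endomorphism algebra. This device comes from \cite{qss} and \cite{bfm}. To record the quadratic maps we use a form ring in the sense of Schlichting \cite{sch}. Put
$$B_\Phi(x,y)=\bigl(b(x,y),\,b(y,x),\,b_q(x,y)\bigr).$$
Let $\Hom(\Phi,\Theta)$ be the space of pairs $(f,f^*)$ of $\Lambda$-linear maps, in opposite directions, such that $B_\Theta(fx,y)=B_\Phi(x,f^*y)$. We denote the pair by $f$ and the reversed pair by $f^*\in\Hom(\Theta,\Phi)$. Then $A=\Hom(\Phi,\Phi)$ is a finite-dimensional $F$-algebra with involution $*$.

Let $\QQ$ be the $F$-space of pairs $\eta=(h,p)$, where $h=h^*\in A$ and $p:V\to X$ is a quadratic map with $b_p(x,y)=b_q(x,hy)$. All these spaces are defined by linear equations, so they commute with scalar extension. For $a\in A$ define elements of $\QQ$ by
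$$\eta[a]=(a^*ha,\ p\circ a),\qquad\tau(a)=\bigl(a+a^*,\ x\mapsto b_q(x,ax)\bigr).$$
The map $\tau$ is $F$-linear, and
$$\eta[a+a']=\eta[a]+\eta[a']+\tau(a^*ha'),\qquad\tau(a')[a]=\tau(a^*a'a).$$
Hence $\Delta(\eta)=\eta[A]+\tau(A)$ is an $F^2$-subspace of $\QQ$. Moreover $\Delta(c\eta)=c\Delta(\eta)$ for $c\in F^*$, and $\eta'\in\Delta(\eta)$ implies $\Delta(\eta')\subseteq\Delta(\eta)$. This space will take the place of $D^0$.

A \emph{quadratic module} is a right $A$-module $M$ with a hermitian form $\qf{\ ,\ }:M\times M\to A$, linear in the second variable, and a map $\kappa:M\to\QQ$. We require that $\kappa(x)$ have first component $\qf{x,x}$ and that
$$\kappa(xa)=\kappa(x)[a],\qquad\kappa(x+y)=\kappa(x)+\kappa(y)+\tau\qf{x,y}.$$
Every system $\Theta$ gives a quadratic module $M_\Theta=\Hom(\Phi,\Theta)$, with $\qf{f,g}=f^*g$ and $\kappa(f)=(f^*f,q_\Theta\circ f)$. This construction respects isometries and orthogonal sums. We write $\MM(\eta)$ for a quadratic module with a basis $e,f$ such that $\kappa(e)=0$, $\qf{e,f}=1$ and $\kappa(f)=\eta$.

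The second half of the next proof adapts the classical cancellation of hyperbolic planes; compare \cite{fi}.

\begin{lem}\label{cancel}
Let $M,M'$ be quadratic modules, and let $\eta_i\in\kappa(M)+\tau(A)$ and $\eta_i'\in\kappa(M')+\tau(A)$ for $1\leq i\leq r$. If
$$M\perp\MM(\eta_1)\perp\ldots\perp\MM(\eta_r)\cong M'\perp\MM(\eta'_1)\perp\ldots\perp\MM(\eta'_r),$$
then $M\cong M'$.
\end{lem}

\begin{proof}
For a vector $x$ with $\kappa(x)=0$, let $C(x)$ be the quadratic module $x^\perp/xA$. For an idempotent $\eps\in A$, call $(e,f)$ an \emph{$\eps$-pair} if
$$e=e\eps^*,\quad f=f\eps,\quad\kappa(e)=\kappa(f)=0,\quad\qf{e,f}=\eps .$$
For every vector $x$, the vector $x-f\qf{e,x}-e\qf{f,x}$ is then orthogonal to $e$ and $f$. So $eA\oplus fA$ is an orthogonal summand, and its complement is isometric to both $C(e)$ and $C(f)$.

Let $\eta=\kappa(x)+\tau(a)$ with $x\in M$. In $M\perp\MM(\eta)$, the pair $(e,f+x+ea)$ is a $1$-pair, and its complement is isometric to $C(e)\cong M$. Thus $M\perp\MM(\eta)\cong M\perp\MM(0)$, and we may assume that all $\eta_i,\eta_i'$ are zero. If $1=\sum\eps_i$ with orthogonal primitive idempotents, then $\MM(0)$ is the orthogonal sum of the spans of the $\eps_i$-pairs $(e\eps_i^*,f\eps_i)$. It therefore suffices to show that for primitive $\eps$, two $\eps$-pairs $(e,f)$ and $(e',f')$ in one module satisfy $C(e)\cong C(e')$.

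Let $J$ be the Jacobson radical of $A$. Suppose that $x=x\eps_1$ and $y=y\eps_2$ with primitive idempotents $\eps_1,\eps_2$, that $\kappa(x)=\kappa(y)=0$, and that $w=\qf{x,y}\notin J$. Left multiplication by $w$ is then an isomorphism $\eps_2A\to\eps_1^*A$ of indecomposable projective modules. So there is $u\in\eps_2A\eps_1^*$ with $wu=\eps_1^*$ and $uw=\eps_2$. Now $(x,yu)$ is an $\eps_1^*$-pair and $yuA=yA$, whence $C(x)\cong C(y)$.

This finishes the proof unless all four products of $e,f$ with $e',f'$ lie in $J$. In that case $\qf{f+f',e}$ is a unit of $\eps^*A\eps^*$, so there is $a\in\eps^*A\eps$ with $\qf{f+f',e}a=\qf{f,f'}$. The vector $g=f+f'+ea$ satisfies $g=g\eps$ and $\kappa(g)=0$, and $\qf{e,g}\equiv\qf{e',g}\equiv\eps\bmod J$. Hence $C(e)\cong C(g)\cong C(e')$.
\end{proof}

It remains to see that the metabolic planes produced by Scharlau's transfer satisfy the hypothesis of this lemma. For a single totally singular form, the corresponding step is \cite[Lemma 6.4]{h}.

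\begin{theorem}\label{sys}
Let $\Phi,\Psi$ be systems over $F$, let $L/F$ be any extension of finite degree $n$, and let $\lambda\in L^*$ satisfy $\Phi_L\cong\lambda\Psi_L$. Put $\nu=N_{L/F}(\lambda)$. Then
$$\Phi\cong\nu\Psi\ \text{ if $n$ is odd},\qquad\Phi\cong\nu\Phi\ \text{ if $n$ is even}.$$
In particular, similarity of systems descends along extensions of odd degree, and $N_{L/F}(G_L(\Phi_L))\subseteq G_F(\Phi)$ for every finite extension.
\end{theorem}

\begin{proof}
An isometry $g:\Phi_L\to\lambda\Psi_L$ gives an invertible element $(g,\lambda^{-1}g^{-1})$ of $\Hom(\Phi_L,\Psi_L)$. So $M_\Psi\otimes L$ is free of rank one over $A\otimes L$. By the Noether--Deuring theorem, $M_\Psi$ is free on one generator $u$. Then $u=ga$ for a unit $a$ of $A\otimes L$, so $u$ is invertible. Put $\theta=(1,q)$ and $\theta'=\kappa(u)$. Since $\kappa(g)=\lambda^{-1}\theta$, we have
\begin{equation}\label{theta}
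\lambda\theta'=\theta[a],\qquad\lambda\theta=\theta'[\lambda a^{-1}]\qquad\text{in }\QQ\otimes L.
\end{equation}
In particular $\theta\in\tau(A)$ if and only if $\theta'\in\tau(A)$.

For $c\in F^*$, the module $M_{c\Psi}$ is free on a generator of value $c\theta'$. For $c\in F$ we have $M_{\MM(c)\otimes\Psi}\cong\MM(c\theta')$: if $e_0,f_0$ is the standard basis of $\MM(c)$, take $e=e_0\otimes u(u^*u)^{-1}$ and $f=f_0\otimes u$. The same holds for $\Phi$ and $\theta$. Note also that $M_\Phi\cong M_\Theta$ implies $\Phi\cong\Theta$ when the two systems have equal dimension. Indeed, the image $f$ of $1\in A$ satisfies $f^*f=1$ and $q_\Theta\circ f=q$, so it is an isometry.

\medskip
\noindent\emph{Case 1: $L=F(\lambda)$, and $L/F$ is separable or $\theta\in\tau(A)$.}
Let $s:L\to F$ be the functional with $s(1)=1$ and $s(\lambda^i)=0$ for $0<i<n$. Put $\Delta=\Delta(\theta)$ and $E=\{c\in F\mid c\Delta\subseteq\Delta\}$. This is a subring of $F$ containing $F^2$, hence a field. Replacing $(\Psi,\lambda)$ by $(c\Psi,\lambda/c)$ with $c\in F^*$ changes neither $s$ nor the assertion of the theorem. We claim that after such a replacement,
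\begin{equation}\label{claim}
\Delta(\theta')=\Delta,\qquad\nu\in E,\qquad s(L^2)\subseteq E,\qquad s(\lambda L^2)\subseteq E .
\end{equation}
If $\theta\in\tau(A)$, then $\Delta(\theta')=\Delta=\tau(A)$ and $E=F$. So let $L/F$ be separable, with basis $l_1,\ldots,l_n$. The $l_i^2$ also form a basis. Write $\lambda=\sum c_il_i^2$ and $a=\sum a_i\otimes l_i$. In $(\QQ/\tau(A))\otimes L$, the first equation in \eqref{theta} becomes
$$\sum c_i\theta'\otimes l_i^2=\sum\theta[a_i]\otimes l_i^2 .$$
Thus $c_i\theta'\in\Delta$ for all $i$. The second equation gives $c_i\theta\in\Delta(\theta')$ in the same way. Hence $c_i\Delta(\theta')=\Delta$ whenever $c_i\neq0$. Make the replacement with $c$ equal to one of the nonzero $c_i$. Afterwards $\Delta(\theta')=\Delta$ and all $c_i$ lie in $E$. Now $L_0=\bigoplus El_i^2$ is a subring of $L$ of dimension $n$ over $E$ that contains $L^2$ and $\lambda$. So $1,\lambda,\ldots,\lambda^{n-1}$ is an $E$-basis of $L_0$. Therefore $s(L_0)\subseteq E$, and the minimal polynomial of $\lambda$ has coefficients in $E$. This proves \eqref{claim}.

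Composing the given isometry with $\mathrm{id}_X\otimes s$ on values, we get
$$s_*\qf{1}_b\otimes\Phi\cong s_*\qf{\lambda}_b\otimes\Psi .$$
The Witt classes of $s_*\qf{1}_b$ and $s_*\qf{\lambda}_b$ are $\qf{1}_b$ and $\qf{\nu}_b$ for odd $n$, and $\qf{1,\nu}_b$ and $0$ for even $n$ \cite[Lemmas 20.9, 20.12]{ekm}. Their spaces $D^0$ lie in $E$ by \eqref{claim}. So for $n=2r+1$ we obtain
$$\Phi\perp\MM(d_1,\ldots,d_r)\otimes\Phi\cong\nu\Psi\perp\MM(d_1',\ldots,d_r')\otimes\Psi$$
with $d_i,d_i'\in E$. For $n=2r$ we may assume $\nu\notin F^2$. Adding $\nu\Phi$ to both sides and using $\qf{\nu,\nu}_b\cong\MM(\nu)$, we obtain
$$\Phi\perp\MM(\nu,d_2,\ldots,d_r)\otimes\Phi\cong\nu\Phi\perp\MM(d_1',\ldots,d_r')\otimes\Psi$$
with $d_i,d'_i\in E$. Now pass to quadratic modules. By \eqref{claim} we have $E\theta\subseteq\Delta$, $E\theta'\subseteq\Delta$ and $\Delta(\nu\theta)=\Delta(\nu\theta')=\Delta$. So Lemma \ref{cancel} applies and gives $M_\Phi\cong M_{\nu\Psi}$, resp.\ $M_\Phi\cong M_{\nu\Phi}$.

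\medskip
\noindent\emph{Case 2: $L/F$ is separable.}
We may multiply $\lambda$ by a square, so by Case 1 it suffices to find $l\in L^*$ with $L=F(\lambda l^2)$. If $F$ is finite, then $\lambda L^{*2}=L^*$ and this is clear. Let $F$ be infinite. For each of the finitely many intermediate fields $K\neq L$, the set $\{l\in L\mid\lambda l^2\in K\}$ is an $F$-subspace of $L$. It is proper because $\lambda L^2$ spans $L$. Choose $l\neq0$ outside these subspaces.

\medskip
\noindent\emph{Case 3: $L/F$ is arbitrary.}
Put $K=F(\lambda)$. If $[L:K]$ is even, then $n$ is even and $\nu$ is a square. If $[L:K]$ is odd, then Case 2, applied to $L/K$ with the scalar $1$, gives $\Phi_K\cong\lambda\Psi_K$. We may therefore assume $L=K$, and by Case 1 also $\theta'\notin\tau(A)$. Choose an $F$-linear functional on $\QQ$ that kills $\tau(A)$ and sends $\theta'$ to $1$. Applying it to the first equation in \eqref{theta} shows that $\lambda$ lies in the $F$-span of $L^2$. So $L=F(\lambda^2)$, the extension is separable, and Case 1 applies.
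\end{proof}

\begin{cor}
Let $\gamma,\gamma'$ be involutions on a central simple algebra $\Lambda$ of characteristic $2$ that agree on the center, and let $F$ be their fixed field in the center. If $\gamma$ and $\gamma'$ become conjugate under an inner automorphism over an extension of $F$ of odd degree, then they are so over $F$.
\end{cor}

\begin{proof}
We have $\gamma'=\mathrm{Int}(u)\circ\gamma$ for a unit $u=\gamma(u)$, see \cite[(2.7), (2.18)]{kmrt}. The involutions are conjugate if and only if $u=c\,g\gamma(g)$ for some $c\in F^*$ and $g\in\Lambda^*$. This says that the hermitian forms $xu\gamma(y)$ and $x\gamma(y)$ on the left $\Lambda$-module $\Lambda$ are similar. Apply Theorem \ref{sys}.
\end{proof}

\end{document}
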